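\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Ergodic BSDEs without monotonicity]{Ergodic BSDEs with drivers of arbitrary growth: when can monotonicity be dropped?}
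\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson and Liang solved ergodic BSDEs whose driver has arbitrary growth in $z$, under a monotonicity condition on its derivative in the state variable. We extend their theorem. For drivers with a linear bound on one side, which include all concave and all convex drivers, the condition can be dropped in one state variable in any dimension, and it can be dropped altogether when $d\le2$. The last restriction is sharp: for every $d\ge3$ we construct such a driver with no Markovian solution. The positive results rest on an integral estimate for $\Delta u$ whose constant does not depend on the growth of the driver. The counterexample rests on the transience of random walks. For ergodic control with an arbitrary convex cost and a locally Lipschitz Hamiltonian, the value is always the ergodic constant of a Markovian solution if $d\le2$, and it need not be if $d\ge3$.
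\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ergodic BSDEs}
Let $W$ be a Brownian motion in $\R^d$. Given a drift $b:\R^d\to\R^d$ and a driver $f:\R^d\times\R^d\to\R$, we consider the ergodic BSDE
\begin{equation}\label{ebsde}
dX_t=b(X_t)\,dt+dW_t,\qquad dY_t=\big(\lambda-f(X_t,Z_t)\big)\,dt+Z_t\cdot dW_t.
\end{equation}
A \emph{Markovian solution} consists of Borel functions $u:\R^d\to\R$ and $v:\R^d\to\R^d$, with $u$ of polynomial growth, and a constant $\lambda$, such that for every starting point $x$ and all $0\le t\le T$,
\begin{equation}\label{markov}
u(X^x_t)=u(X^x_T)+\int_t^T\big(f(X^x_s,v(X^x_s))-\lambda\big)\,ds-\int_t^Tv(X^x_s)\cdot dW_s\quad\text{a.s.}
\end{equation}
The associated PDE is
\begin{equation}\label{pde}
\tfrac12\Delta u+b\cdot\nabla u+f(x,\nabla u)=\lambda\quad\text{in }\R^d.
\end{equation}

\subsection{Related literature}

\subsubsection{Probabilistic approaches}
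The theory begins with \cite{FHT}, for dissipative drifts and Lipschitz drivers. Weakly dissipative drifts are treated in \cite{DHT}, multiplicative noise in \cite{HL}, and a class of quadratic drivers in \cite{LZ}. For control problems with weakly dissipative drift, see also the coupling estimates of \cite{Conforti}.

The closest work to ours is that of Jackson and Liang \cite{JL}. They take $b$ Lipschitz and dissipative with constant $\delta$, and $f=g+h$, where $h$ is Lipschitz in $x$ uniformly in $z$ and
\begin{equation}\label{JLmon}
\big(\partial_xg(x,z)-\partial_xg(x,\bar z)\big)\cdot(z-\bar z)\le0.
\end{equation}
With no restriction on the growth in $z$, they obtain a Markovian solution with $|v|\le M/\delta$, where $M=\|\partial_xg\|_{L^\infty(\R^d\times B_1)}+\|\partial_xh\|_{L^\infty}$. It is unique among solutions with $v$ bounded and $u$ of linear growth.

On a finite horizon, superquadratic BSDEs are ill-posed in general \cite{DHB}. For convex drivers one can use minimal supersolutions instead \cite{DHK}, at the cost of an extra increasing process. The main issue below is whether the stationary analogue of that process vanishes.

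\subsubsection{Analytical approaches}
Work on \eqref{pde} usually goes through a pointwise gradient bound, and so needs a growth or structure condition on the driver. Drivers of linear growth are treated in \cite{CLN}, and convex Hamiltonians of power growth in \cite{Ichihara}. On the torus, Ley and Nguyen \cite{LN} allow large powers of $z$ under a coercivity condition and a matching modulus of continuity in $x$. For Dirichlet problems with a signed gradient term of arbitrary growth, see \cite{AP}.

\subsection{Our results}

\subsubsection{The main existence result}
Theorem \ref{thm:main} imposes monotonicity in only $d-m$ of the state variables. In the other $m$ directions it asks for a linear bound on one side of $f$. It applies in the following cases.
\begin{itemize}
\item $m=0$. This recovers the theorem of \cite{JL}, with the same bound on $v$.
\item $m=1$, in any dimension. An example is $f=h(x)-a(x_1)G(z)$, where $h$ and $a\ge0$ are bounded and Lipschitz and $G\ge0$ is any locally Lipschitz function.
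\item $m=d\le2$. No monotonicity is left. It suffices that $f(\cdot,0)$ is bounded, $f$ is Lipschitz for bounded $z$, and $f\le C(1+|z|)$. The last condition is automatic if $f$ is concave in $z$.
\item $m=d$, in any dimension, if $f$ is superlinear in only one direction of $z$.
\end{itemize}
When $m=d$, the drift need only satisfy $b(x)\cdot x\le C-\delta_0|x|^2$, and the solution we construct has the largest possible ergodic constant (Theorem \ref{thm:max}).

\subsubsection{Discussion of the hypotheses}
The restriction $d\le2$ is sharp. For every $d\ge3$, Theorem \ref{thm:counter} gives a driver with $f\le C(1+|z|)$ for which \eqref{ebsde} has no Markovian solution, whether or not $v$ is bounded. Example \ref{ex:unbounded} shows that $v$ may have to be unbounded when $d=2$, so the planar result cannot come from a gradient bound. Example \ref{ex:power} shows that the theorem fails if the one-sided linear bound is replaced by a larger power.

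We leave two questions open. One is the case $m=2<d$ without a growth condition. The other is uniqueness of the solution with largest constant when $v$ is unbounded.

\subsubsection{Strategy of the proof}
We truncate the driver and pass to the limit. The one-sided bound controls the Laplacians of the approximations in $L^1_{\loc}$, so the limit solves \eqref{pde} up to a nonnegative measure. In the plane we exclude this measure by bounding $\int|\Delta u|\log(1+|\nabla u|)$. The bound uses the size of $f$ from below only where $|z|\le1$.

For $d\ge3$ we build a function whose Laplacian has a singular part, by repeatedly concentrating mass in small balls. As seen from that mass, the gradient performs a random walk. Transience lets the gradient escape to infinity, where the driver is unconstrained.

Both arguments have relatives in the theory of harmonic measure. The logarithm of a gradient is central to the planar theorem of Jones and Wolff \cite{JW}, whose analogue fails in $\R^3$ \cite{Wolff}. Our concentration step is the coated-sphere construction of Hashin and Shtrikman \cite{HS}.

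\subsubsection{Application to ergodic control}
In \cite{JL}, control problems with running cost $r(x,a)$ are solved when $r$ is $C^2$ and $\partial_a\partial_xr\,(\partial_a^2r)^{-1}\ge0$. Without these conditions, we identify the value in every dimension. We show that it is the constant of a Markovian solution if $d\le2$, or if only one component of the control is unbounded, and that this can fail if $d\ge3$.

\subsection{Organization of the paper}
Section \ref{sec:main} states the results and Section \ref{sec:exist} proves the positive ones. Section \ref{sec:control} treats control, and Section \ref{sec:counter} contains the counterexamples. The Appendix relates \eqref{ebsde} to weak solutions of \eqref{pde}.

\subsection{Notation and conventions}
We write $B_r(c)$ for an open ball, $B_r=B_r(0)$, and $|E|$ for Lebesgue measure. Polynomial growth means $|u(x)|\le C(1+|x|)^C$ for all $x$. A \emph{weak solution} of \eqref{pde} is a pair $(u,\lambda)$ such that $u\in H^1_{\loc}$ has polynomial growth, $f(\cdot,\nabla u)\in L^1_{\loc}$, and \eqref{pde} holds in distributions. For a \emph{weak subsolution}, ``$=\lambda$'' is replaced by ``$\ge\lambda$''. Suprema of Sobolev functions are essential suprema.

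Uniqueness always means up to adding a constant to $u$ and changing $v$ on a null set. Since $X^x_s$ has a density for $s>0$, \eqref{markov} with $t=0$ shows that a Markovian solution is determined by its values almost everywhere.

\section{The main results}\label{sec:main}

The following assumption is in force throughout.

\begin{assumption}\label{ass:basic}
\begin{enumerate}
\item The drift $b$ is locally Lipschitz, and $b(x)\cdot x\le C-\delta_0|x|^2$ for some $C,\delta_0>0$.
\item The driver $f$ is Lipschitz on $\R^d\times B_R$ for every $R$, and $f(\cdot,0)$ is bounded.
\end{enumerate}
\end{assumption}

Fix $m\in\{0,\dots,d\}$ and write $x=(x',x'')\in\R^m\times\R^{d-m}$. We split $z$, $b$, $v$ and $\nabla$ in the same way.

\begin{assumption}\label{ass:struct}
\begin{enumerate}
\item (monotonicity in $x''$) The component $b'$ does not depend on $x''$, and there are $\delta,M>0$ such that
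\begin{gather*}
\big(b''(x',x'')-b''(x',\bar x'')\big)\cdot(x''-\bar x'')\le-\delta|x''-\bar x''|^2,\\
\partial_{x''}f(x,z)\cdot z''\le M|z''|\quad\text{for a.e. }(x,z).
\end{gather*}
\item (one-sided bound) For every $R$, we have $f(x,z)\le C_R(1+|z|)$ whenever $|z''|\le R$.
\item (dimension) Either $m=d=2$, or for every $R$ we have $|f(x,z)|\le C_R(1+|z|)$ whenever $|z_1|+|z''|\le R$.
\end{enumerate}
\end{assumption}

Condition (1) is void if $m=d$. Condition (2) is automatic if $m=0$, and (3) is automatic if $m\le1$.

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass:basic} and \ref{ass:struct}, equation \eqref{ebsde} has a Markovian solution $(u,v,\lambda)$ with
\[
|u(x)|\le C\log(2+|x|),\qquad |v''|\le M/\delta.
\]
The pair $(u,\lambda)$ is a weak solution of \eqref{pde}, and $v=\nabla u$ a.e. If $m=0$ or $d=1$, then $v$ is bounded. There is at most one Markovian solution with bounded $v$, and it is a classical solution of \eqref{pde}.
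\end{thm}

\begin{remark}
Letting $\bar z\to0$ in \eqref{JLmon} gives $\partial_xf\cdot z\le M|z|$. So the case $m=0$ contains the main theorem of \cite{JL}. Jackson and Liang already note that their a-priori estimate uses only this weaker form of \eqref{JLmon}.

Replacing $(u,f,\lambda)$ by $(-u,-f(x,-z),-\lambda)$ shows that the upper bound in (2) may be replaced by $f\ge-C_R(1+|z|)$. This covers convex drivers.
\end{remark}

For the next two results we take $m=d$, so that the one-sided bound reads
\begin{equation}\label{onesided}
f(x,z)\le C_0(1+|z|).
\end{equation}
Let $\lambda^*$ be the supremum of $\lambda$ over all weak subsolutions $(u,\lambda)$ of \eqref{pde}.

\begin{thm}\label{thm:max}
Let $d\ge1$ and assume \eqref{onesided}. Then $\lambda^*$ is finite, and every Markovian solution has $\lambda\le\lambda^*$. Moreover:
\begin{enumerate}[(a)]
\item If Assumption \ref{ass:struct}(3) holds with $m=d$, in particular if $d\le2$, the solution in Theorem \ref{thm:main} can be taken with $\lambda=\lambda^*$.
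\item If some Markovian solution has bounded $v$, then its constant is $\lambda^*$, and it is the only Markovian solution with that constant.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:counter}
Let $d\ge3$ and let $b$ satisfy Assumption \ref{ass:basic}(1), for instance $b(x)=-x$. Among the drivers satisfying Assumption \ref{ass:basic}(2) and \eqref{onesided}, there are
\begin{enumerate}[(a)]
\item one for which \eqref{ebsde} has no Markovian solution;
\item one, concave in $z$, for which no Markovian solution has $\lambda=\lambda^*$.
\end{enumerate}
\end{thm}

\section{Existence}\label{sec:exist}

We record two facts for repeated use. First, under \eqref{onesided}, for each $R$ there is $L_R$ such that
\begin{equation}\label{onelip}
f(x,\bar z)-f(x,z)\le L_R|\bar z-z|\qquad\text{for }|z|\le R\text{ and all }x,\bar z.
\end{equation}
This follows from the local Lipschitz bound if $|\bar z|\le R+1$, and from \eqref{onesided} otherwise. The second fact is a standard Liouville property.

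\begin{lem}\label{lem:liouville}
Let $y\in H^1_{\loc}$ have polynomial growth, let $L,c\ge0$, and consider the inequality
\[
\tfrac12\Delta y+b\cdot\nabla y+L|\nabla y|\ge c.
\]
If it holds outside some ball, then $\sup_{\R^d}y=\sup_{B_R}y$ for some $R$. If it holds in $\R^d$, then $y$ is constant and $c=0$.
\end{lem}

\begin{proof}
Write $L|\nabla y|=\beta\cdot\nabla y$ with $|\beta|\le L$. Let $V=|x|^p$, where $p\ge2$ exceeds the growth exponent of $y$. Then $\frac12\Delta V+(b+\beta)\cdot\nabla V\le0$ outside a large ball $B_{R-1}$. Apply the weak maximum principle \cite[Theorem 8.1]{GT} to $y-\eps V$ on large annuli and let $\eps\to0$. This gives $y\le\sup_{B_R}y$. The second claim then follows from the strong maximum principle \cite[Theorem 8.19]{GT}.
\end{proof}

\subsection{Formal derivation of the a-priori estimate}
Let $\Psi$ be a smooth function on $\R^d$. Below, $\nabla\Psi$, $D^2\Psi$ and $\Delta\Psi$ denote its derivatives evaluated at $\nabla u$. For smooth $u$, the third derivatives cancel in the identity
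\begin{equation}\label{identity}
\Delta\big[\Psi(\nabla u)\big]-\dv\big(\Delta u\,\nabla\Psi\big)=Q:=\tr\Big(D^2\Psi\,\big((D^2u)^2-\Delta u\,D^2u\big)\Big).
\end{equation}
If $d=2$, the Cayley--Hamilton theorem gives $Q=-\Delta\Psi\det D^2u$. For $\Psi=\log|\cdot|$ this is a classical planar identity.

Let $d=2$, assume that $u\le0$, and ignore boundary terms. Multiplying \eqref{identity} by $u$ and integrating, we get
\[
\int\big(\Psi(\nabla u)+\nabla u\cdot\nabla\Psi\big)\Delta u=\int|u|\,\Delta\Psi\,\det D^2u.
\]
Take $\Psi$ subharmonic, and equal to $\log|\cdot|$ plus a constant outside $B_1$. The right side then involves only points where $|\nabla u|\le1$. At those points the equation bounds $\Delta u$, and $\det D^2u\le\frac14(\Delta u)^2$. Since $\Delta u$ is essentially bounded below, we obtain a bound on $\int|\Delta u|\log(1+|\nabla u|)$.

\subsection{Proof of Theorem \ref{thm:main}}
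Let $\varrho$ be a radial mollifier supported in the unit ball of $\R^2$ or of $\R$. We use two choices of $\Psi$:
\begin{enumerate}[(I)]
\item $d=2$ and $\Psi=\varrho*\log|\cdot|+c$, with $c$ chosen so that $\Psi\ge0$;
\item $d\ge1$ and $\Psi(p)=(\varrho*|\cdot|)(p_1)$.
\end{enumerate}
In both cases $\Psi$, $p\cdot\nabla\Psi(p)$ and $\Delta\Psi$ are nonnegative, and $\nabla\Psi$ and $\Delta\Psi$ are bounded. The support of $\Delta\Psi$ lies in $\{|p|\le1\}$ in case (I), and in $\{|p_1|\le1\}$ in case (II). In both cases
\begin{equation}\label{Qbound}
Q\ge-\tfrac14\Delta\Psi\,(\Delta u)^2.
\end{equation}
We have seen this for (I). For (II) it follows from $Q=\Delta\Psi\,(|\nabla\partial_1u|^2-\Delta u\,\partial_1^2u)$.

\begin{lem}[a-priori estimate]\label{lem:apriori}
Let $u\in C^2(B_{2R})$ satisfy $|u|\le A$ and $\Delta u\ge-A(1+|\nabla u|)$. Then
\begin{equation}\label{cacc}
\int_{B_{3R/2}}\big(|\nabla u|^2+|\Delta u|\big)\le C.
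\end{equation}
If also $|\Delta u|\le A(1+|\nabla u|)$ wherever $\Delta\Psi\ne0$, then
\begin{equation}\label{llogl}
\int_{B_R}\Psi(\nabla u)\,|\Delta u|\le C.
\end{equation}
The constant $C$ depends only on $d$, $A$ and $R$.
\end{lem}

\begin{proof}
We have $|\Delta u|\le\Delta u+2A(1+|\nabla u|)$ and $\Delta e^u=e^u(\Delta u+|\nabla u|^2)$. Hence
\begin{equation}\label{exp}
|\nabla u|^2+|\Delta u|\le C(1+\Delta e^u).
\end{equation}
Integration against a cutoff function gives \eqref{cacc}.

Let $\zeta\in C_c^\infty(B_{3R/2})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_R$. Put $\varphi=\zeta(A-u)\ge0$. The weak form of \eqref{identity} extends to $C^2$ functions by mollification. Together with \eqref{Qbound}, it gives
\[
\int\Psi(\nabla u)\Delta\varphi+\int\Delta u\,\nabla\Psi\cdot\nabla\varphi\ge-\frac14\int\varphi\,\Delta\Psi\,(\Delta u)^2.
\]
Set $\omega=\Psi(\nabla u)+\nabla u\cdot\nabla\Psi$. Expanding the derivatives of $\varphi$, we find
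\begin{align*}
\int\zeta\omega\Delta u\le{}&\frac14\int\varphi\,\Delta\Psi\,(\Delta u)^2+\int\Psi(\nabla u)\big((A-u)\Delta\zeta-2\nabla\zeta\cdot\nabla u\big)\\
&+\int(A-u)\,\Delta u\,\nabla\Psi\cdot\nabla\zeta.
\end{align*}
Now $0\le\Psi(\nabla u)\le\omega\le C(1+|\nabla u|)$. So \eqref{cacc} bounds each term on the right, and it also bounds $\int\zeta\omega(\Delta u)^-$. This proves \eqref{llogl}.
\end{proof}

We next truncate the driver. Let $N=M/\delta$, and let $\pi_R$ be the projection onto the closed ball of radius $R$. If $m<d$, set
\[
\hat f(x,z)=f(x,z',\pi_Nz''),\qquad f_n(x,z)=f(x,\pi_nz',\pi_Nz'').
\]
If $m=d$, set $\hat f=f$ and, for $n>C_0$,
\begin{equation}\label{supconv}
f_n(x,z)=\sup_{\bar z}\big\{f(x,\bar z)-n|z-\bar z|\big\}.
\end{equation}
In the second case $f\le f_n\le C_0(1+|z|)$, and for bounded $z$ the supremum may be restricted to a bounded set. Using \eqref{onelip} in that case, we obtain the following properties.
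\begin{enumerate}[(P1)]
\item Each $f_n$ is locally Lipschitz, and is Lipschitz in $z$ uniformly in $x$. For each $R$, we have $f_n=\hat f$ on $\R^d\times B_R$ when $n$ is large.
\item Uniformly in $n$, we have $f_n\le C(1+|z|)$, and $|f_n|\le C_R$ for $|z|\le R$.
\item Under the second alternative in Assumption \ref{ass:struct}(3), we have $|f_n|\le C_R(1+|z|)$ for $|z_1|\le R$, uniformly in $n$.
\item If $h=(0,h'')\ne0$ and $z''=Nh''/|h|$, then $f_n(x+h,z)-f_n(x,z)\le M|h|$.
\end{enumerate}
For (P4), integrate Assumption \ref{ass:struct}(1) along almost every such segment and use the continuity of $f$.

\begin{lem}\label{lem:approx}
Under Assumption \ref{ass:struct}(1)--(2), equation \eqref{pde} with driver $f_n$ has a $C^2$ solution $(u_n,\lambda_n)$ such that
\[
|\lambda_n|\le C,\qquad|u_n(x)|\le C\log(2+|x|),\qquad|\nabla''u_n|\le N,
\]
with $C$ independent of $n$.
\end{lem}

\begin{proof}
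Let $\kappa=\sup\{|f_n(x,z)|:n,\ x,\ |z|\le1\}$. For $\rho>0$, the equation
\[
\tfrac12\Delta u+b\cdot\nabla u+f_n(x,\nabla u)=\rho u
\]
has a $C^2$ solution on $\R^d$ with $\rho|u|\le\kappa$. This is standard, because $f_n$ is Lipschitz in $z$: solve the Dirichlet problem with zero data on large balls, use constants as barriers, and pass to the limit by interior estimates.

Let $\Phi=\gamma\log(1+|x|^2)$. Fix $\gamma,R_0>0$ such that $|\nabla\Phi|\le1$ and $\frac12\Delta\Phi+b\cdot\nabla\Phi<-2\kappa$ outside $B_{R_0}$.

\smallskip
\noindent\textit{Step 1 (the bound on $\nabla''u$).} We double the variable $x''$. Suppose that $u(x+h)-u(x)-N|h|>\eta>0$ for some $x$ and some $h=(0,h'')$. For small $\eps$, the function
\[
u(x+h)-u(x)-N|h|-\eps\Phi(x)
\]
has a maximum larger than $\eta$, attained at some $(x,h)$ with $h\ne0$. Put $p=\nabla u(x+h)$. At the maximum,
\[
p''=Nh''/|h|,\qquad\nabla u(x)=p-\eps\nabla\Phi(x),\qquad\Delta u(x+h)-\Delta u(x)\le\eps\Delta\Phi(x).
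\]
Subtracting the equations at $x+h$ and at $x$, we obtain
\[
\rho\eta\le\big(b(x+h)-b(x)\big)\cdot p+f_n(x+h,p)-f_n(x,p)+C_n\eps\le(M-\delta N)|h|+C_n\eps=C_n\eps.
\]
This is impossible for small $\eps$. Hence $|\nabla''u|\le N$.

\smallskip
\noindent\textit{Step 2 (the oscillation).} Let $S=\max(u-\Phi)$ and $s=\min(u+\Phi)$, so that $s-\Phi\le u\le S+\Phi$. By the equation and the choice of $\Phi$, both extrema are attained in $B_{R_0}$. We claim that $S-s\le C$, independently of $n$ and $\rho$.

Let $x_0$ attain $s$, and put $\psi=u+\Phi+|x-x_0|^2$. For $|p|<1$, the minimum of $\psi-p\cdot(x-x_0)$ over $\bar B_1(x_0)$ is attained in the interior. Therefore $\nabla\psi(\Gamma)\supset B_1$, where
\[
\Gamma=\big\{x\in\bar B_1(x_0):|\nabla\psi|\le1,\ D^2\psi\ge0,\ u\le s+1\big\}.
\]
On $\Gamma$ the gradient of $u$ is bounded. By (P2) and the equation, $\Delta u\le C$ there, and so $0\le\det D^2\psi\le C$. The area formula gives $|\Gamma|\ge c>0$.

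Now let $R=R_0+1$ and $U=S+\sup_{B_{2R}}\Phi-u$. On $B_{2R}$ we have $U\ge0$ and $\Delta U\le C(1+|\nabla U|)$, and $\inf_{B_R}U\le C$. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives $\int_{B_R}U^{p_0}\le C$ for some $p_0>0$ independent of $n$ and $\rho$. Since $U\ge S-s-1$ on $\Gamma$, the claim follows.

\smallskip
\noindent\textit{Step 3 (vanishing discount).} We have shown that $|u-s|\le C+\Phi$. For fixed $n$, the interior $W^{2,p}$ and Schauder estimates give a sequence $\rho\to0$ along which $u-s$ converges in $C^2_{\loc}$ and $\rho s$ converges. The limits are $u_n$ and $\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1 (compactness).} By (P2), Lemma \ref{lem:approx} and \eqref{cacc}, on every ball $\nabla u_n$ is bounded in $L^2$ and $\Delta u_n$ is bounded in $L^1$. By Lemma \ref{lem:compact}, along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ in $W^{1,1}_{\loc}$, with $\nabla u_n\to\nabla u$ a.e. The limit lies in $H^1_{\loc}$ and satisfies the bounds of Lemma \ref{lem:approx}. By (P1),
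\begin{equation}\label{aeconv}
f_n(x,\nabla u_n)\to\hat f(x,\nabla u)=f(x,\nabla u)\quad\text{a.e.}
\end{equation}

\smallskip
\noindent\textit{Step 2 (no concentration).} Take $\Psi$ as in (I) if $m=d=2$, and as in (II) otherwise. Fix $R$. By (P2) in the first case and (P3) in the second, for every $T$ we have
\[
|\Delta u_n|\le C_T(1+|\nabla u_n|)\quad\text{on }B_{2R}\cap\{\Psi(\nabla u_n)\le T\}.
\]
In particular, \eqref{llogl} applies uniformly in $n$. For measurable $E\subset B_R$ it follows that
\[
\int_E|\Delta u_n|\le C_T|E|^{1/2}+\frac CT.
\]
So the functions $\Delta u_n$ are uniformly integrable on $B_R$. By the equation, so are the functions $f_n(x,\nabla u_n)$. Vitali's theorem shows that \eqref{aeconv} holds in $L^1_{\loc}$, and therefore $(u,\lambda)$ is a weak solution. Let $v$ be a Borel version of $\nabla u$ with $|v''|\le N$. By Assumption \ref{ass:struct}(2) and Proposition \ref{prop:weak}, a version of $u$ makes $(u,v,\lambda)$ a Markovian solution.

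\smallskip
\noindent\textit{Step 3 (boundedness of $v$).} If $m=0$, then $|v|\le N$. Let $d=1$. Since $\Delta u\in L^1_{\loc}$, the derivative $v$ has a continuous version, and by the equation this version is $C^1$. For large $x$, the equation $\frac12\partial_xv=\lambda-bv-f(x,v)$ gives $\partial_xv>0$ where $v=1$, and $\partial_xv<0$ where $v=-1$. So if $|v|\ge1$ at a large $x$, then $|v|\ge1$ from there on. This contradicts the logarithmic growth of $u$. The argument at $-\infty$ is symmetric.

\smallskip
\noindent\textit{Step 4 (uniqueness).} A Markovian solution with bounded $v$ is a weak solution by Proposition \ref{prop:weak}, and it is classical by elliptic regularity. Given two of them with $\lambda\ge\bar\lambda$, apply Lemma \ref{lem:liouville} to $u-\bar u$ with $c=\lambda-\bar\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
Let $f_n$ be given by \eqref{supconv}. Lemma \ref{lem:approx} and Step 1 above do not use Assumption \ref{ass:struct}(3). The positive parts of $f_n(x,\nabla u_n)$ are bounded in $L^2_{\loc}$, and the negative parts are bounded in $L^1_{\loc}$. By Fatou's lemma, the limit $(u,\lambda)$ from Step 1 is a weak subsolution. Thus $\lambda\le\lambda^*$.

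Conversely, let $(\bar u,\bar\lambda)$ be any weak subsolution. Since $f(x,\bar z)-f_n(x,z)\le n|\bar z-z|$, the function $y=\bar u-u_n$ satisfies
\[
\tfrac12\Delta y+b\cdot\nabla y+n|\nabla y|\ge\bar\lambda-\lambda_n.
\]
Lemma \ref{lem:liouville} gives $\bar\lambda\le\lambda_n$. Therefore
\begin{equation}\label{lambdastar}
\lambda=\lambda^*=\inf_n\lambda_n.
\end{equation}
This proves (a) and the finiteness of $\lambda^*$. Every Markovian solution is a weak solution by Proposition \ref{prop:weak}, so its constant is at most $\lambda^*$.

For (b), let $(\bar u,\bar v,\bar\lambda)$ be a Markovian solution with $\bar v$ bounded. By (P1), it solves the equation with driver $f_n$ for large $n$. Lemma \ref{lem:liouville}, applied to $u_n-\bar u$, gives $\lambda_n\le\bar\lambda$. Hence $\bar\lambda=\lambda^*$. If $w$ is any weak solution with this constant, then \eqref{onelip} and Lemma \ref{lem:liouville} show that $w-\bar u$ is constant. \qed

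\section{Applications to control}\label{sec:control}

Let $f$ be concave in $z$. Then \eqref{onesided} follows from Assumption \ref{ass:basic}, and
\[
f(x,z)=\inf_a\{a\cdot z+r(x,a)\},\qquad r(x,a)=\sup_z\{f(x,z)-a\cdot z\}\in(-\infty,\infty].
\]
The running cost $r$ is bounded below. If $f$ is the Hamiltonian of a continuous cost that is convex in $a$, as in \cite{JL}, then $r$ is that cost.

For a bounded progressively measurable control $\alpha$, let $\E^\alpha$ denote expectation under the Girsanov measure on $[0,T]$ for which $X^x$ has drift $b(X^x)+\alpha$. Set
\[
J_x(\alpha)=\limsup_{T\to\infty}\frac1T\,\E^\alpha\int_0^Tr(X^x_t,\alpha_t)\,dt.
\]

\begin{prop}
For all $d$ and $x$, we have $\inf_\alpha J_x(\alpha)=\lambda^*$. This value is the constant of a Markovian solution if $d\le2$. The same holds in any dimension if $r(x,a)=\infty$ whenever $|(a_2,\dots,a_d)|$ exceeds a fixed constant. If $d=1$, there is a bounded optimal feedback. For each $d\ge3$, there is a problem whose value is not the constant of any Markovian solution.
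\end{prop}

\begin{proof}
By the minimax theorem, \eqref{supconv} reads $f_n(x,z)=\min_{|a|\le n}\{a\cdot z+r(x,a)\}$. We use the verification argument of \cite{FHT}. If $|\alpha|\le n$, It\^o's formula gives
\[
\E^\alpha\int_0^Tr(X^x_t,\alpha_t)\,dt\ge\lambda_nT+u_n(x)-\E^\alpha u_n(X^x_T).
\]
Equality holds when $\alpha$ is a measurable feedback minimizing $a\cdot\nabla u_n+r(\cdot,a)$ over $|a|\le n$. The localization is justified because $r$ is bounded below, $u_n$ grows logarithmically, and $X^x$ has second moments. These moments are bounded in $T$, so $\min_{|\alpha|\le n}J_x(\alpha)=\lambda_n$. Now \eqref{lambdastar} identifies the value.

If $r=\infty$ for $|(a_2,\dots,a_d)|>A$, then $f(x,z)\ge f(x,(z_1,0,\dots,0))-A|z|$, so Assumption \ref{ass:struct}(3) holds. If $d=1$, the proof of Theorem \ref{thm:max}(b) gives $\lambda_n=\lambda^*$ for large $n$. The remaining statements follow from Theorems \ref{thm:max}(a) and \ref{thm:counter}(b).
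\end{proof}

\section{Counterexamples}\label{sec:counter}

Fix $\zeta\in C_c^\infty(\R^d;[0,1])$ with $\zeta=1$ on $B_2$, and put $\sL=\Delta+2(1-\zeta)b\cdot\nabla$. The drift $(1-\zeta)b$ satisfies Assumption \ref{ass:basic}(1), so Lemma \ref{lem:liouville} applies to $\frac12\sL$. We consider drivers
\[
f(x,z)=-\zeta(x)b(x)\cdot z-\tfrac12H(x,z).
\]
If $H$ is bounded below and satisfies Assumption \ref{ass:basic}(2), then $f$ satisfies that assumption and \eqref{onesided}. Equation \eqref{pde} becomes
\begin{equation}\label{Heq}
\sL w=H(x,\nabla w)+2\lambda.
\end{equation}
By Proposition \ref{prop:weak}, it is enough to study weak solutions.

\subsection{Concentrating the Laplacian}
Let $U$ be smooth. A \emph{cell} of $U$ is a closed ball on which $D^2U=(\theta/d)I$ for a constant $\theta>0$. Every smaller closed ball inside a cell is again a cell. A \emph{configuration} is a pair $(U,D)$, where $D$ is a finite disjoint union of cells of $U$. Its \emph{mass} is $\int_D\Delta U$. A configuration $(\hat U,\hat D)$ \emph{refines} $(U,D)$ if
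\[
\hat U-U\in C_c^\infty(\inte D),\qquad\hat D\subset\inte D,\qquad\Delta\hat U\ge0\text{ on }D.
\]
This relation is transitive. The next lemma is the only place where $d\ge3$ is used.

\begin{lem}\label{lem:walk}
Let $d\ge3$ and $R\ge4$, and let $(U,D)$ be a configuration with $|\nabla U|\ge R^2$ on $D$. For all $\hat R,\eps>0$ there is a refinement $(\hat U,\hat D)$ which keeps at least the fraction $1-2/R$ of the mass and satisfies
\[
\|\hat U-U\|_\infty\le\eps,\qquad|\hat D|\le\tfrac12|D|,\qquad|\nabla\hat U|\ge R-2\text{ on }D,\qquad|\nabla\hat U|\ge\hat R\text{ on }\hat D.
\]
\end{lem}

\begin{proof}
For bounded Borel $F\ge0$, define
\[
TF(\ell)=1_{\{|\ell|>R\}}\frac1{|B_1|}\int_{B_1(\ell)}F.
\]
This function is Lipschitz on $\{|\ell|>R\}$.

\smallskip
\noindent\textit{Step 1 (one step of the walk).} Let $(U,D)$ be any configuration and let $s>0$ be small. In the open set $\inte D\cap\{|\nabla U|>R\}$, choose finitely many disjoint closed balls of radii at most $s$ which cover all but measure $s$ of it.

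Let $\bar B_r(c)$ be one of these balls, with $\Delta U=\theta$ on it and $\ell=\nabla U(c)$. Define $t$ by $t^{d-1}=(1-s)\theta r/d$, so that $t\le\frac12$ for small $s$. Choose a smooth function $\omega\ge0$ on the ball, radial about $c$, which equals $(1-s)\theta t^{-d}$ on $\bar B_{tr}(c)$, equals $\theta$ near the boundary, and has integral $\theta|B_r|$. The equation $\Delta(\hat U-U)=\omega-\theta$ has a smooth radial solution with compact support in $B_r(c)$. This defines $\hat U$. We let $\hat D$ be the union of the cores $\bar B_{tr}(c)$.

By the radial formula for the gradient,
\[
\nabla\hat U=\ell+\frac{x-c}{tr}\ \text{ on }\bar B_{tr}(c),\qquad|\nabla\hat U-\ell|\le\frac1{1-s}\le2\ \text{ on }\bar B_r(c).
\]
So $(\hat U,\hat D)$ is a refinement with $|\hat D|\le\frac12|D|$ and $\|\hat U-U\|_\infty\le3s$. Also $|\nabla\hat U|>R-2$ on the chosen balls. Finally,
\[
\int_{B_{tr}(c)}F(\nabla\hat U)\Delta\hat U=(1-s)\,\theta|B_r|\,TF(\ell).
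\]
Summing over the balls gives a Riemann sum, and hence
\begin{equation}\label{onestep}
\int_{\hat D}F(\nabla\hat U)\Delta\hat U\longrightarrow\int_DTF(\nabla U)\Delta U\qquad\text{as }s\to0.
\end{equation}

\smallskip
\noindent\textit{Step 2 (transience).} Let $(S_j)$ be the random walk with steps uniform in $B_1$, started at $\ell$ with $|\ell|\ge R^2$. For $F_0=1_{\{|\cdot|>\hat R\}}$ we have
\[
T^nF_0(\ell)=\pr\big(|S_j|>R\text{ for }j<n,\ |S_n|>\hat R\big).
\]
By the mean value property, $|S_j|^{2-d}$ stopped on entering $\bar B_R$ is a martingale. So the walk enters $\bar B_R$ with probability at most $(R/|\ell|)^{d-2}\le1/R$. Also $\pr(|S_n|\le\hat R)\to0$ uniformly in $\ell$. Fix $n\ge1$ such that $T^nF_0\ge1-\frac3{2R}$ on $\{|\ell|\ge R^2\}$.

Apply Step 1 successively with $F=T^{n-1}F_0,\dots,F_0$, each time with $s$ small enough. By \eqref{onestep}, the last configuration has more than the fraction $1-2/R$ of the original mass in the open set $\{|\nabla\hat U|>\hat R\}$. Choose finitely many disjoint cells inside that part which carry nearly all of its mass.
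\end{proof}

\subsection{Two stability lemmas}
Let $\sY_A$ be the set of $y\in H^1_{\loc}$ such that $|y|\le A(1+|x|)^A$ and $\sL y$ is a measure with $|\sL y|(B_R)\le AR^d$ for $R\ge1$. By Lemma \ref{lem:compact}, every sequence in $\sY_A$ has a subsequence that converges in $W^{1,1}_{\loc}$, with gradients converging a.e. The limit lies in $H^1_{\loc}$ and has polynomial growth, and its Laplacian is a measure.

For a finite signed measure $\sigma$ on $\bar B_1$, set
\[
e_\Lambda(\sigma)=\sup\Big\{-\int\varphi\,d\sigma:\ \varphi:\bar B_1\to[0,1],\ \Lip\varphi\le\Lambda\Big\}.
\]
This quantity is nonincreasing in $\sigma$. As $\Lambda\to\infty$, it increases to the total mass $\|\sigma^-\|$ of the negative part. For fixed $\Lambda$ it is continuous under weak convergence, by the Arzel\`a--Ascoli theorem.

\begin{lem}\label{lem:stab1}
Given $A,L,\gamma>0$, there are $\Lambda,\eps>0$ with the following property. If $y\in\sY_A$ and $\sL y+L|\nabla y|\ge\sigma$ in $\R^d$, where $\sigma$ is carried by $\bar B_1$, $\|\sigma\|\le A$ and $e_\Lambda(\sigma)\le\eps$, then $\int_{B_1}|\nabla y|\le\gamma$.
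\end{lem}

\begin{proof}
Otherwise take counterexamples $(y_n,\sigma_n)$ with $\Lambda=n$ and $\eps=1/n$. A subsequential limit satisfies $\sL y+L|\nabla y|\ge\sigma\ge0$ and $\int_{B_1}|\nabla y|\ge\gamma$. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

The second lemma uses the following fact \cite[Theorem 1.1]{APR}: if $y\in L^1_{\loc}$ and $\Delta y$ is a locally finite measure, then the absolutely continuous part of $\Delta y$ vanishes a.e.\ on $\{\nabla y=0\}$.

\begin{lem}\label{lem:stab2}
Let $D\subset B_1$ be a finite union of closed balls, and let $A,\Theta,\Lambda,\eps>0$. There are $\eta\in(0,1]$ and $\Lambda'>0$ such that
\[
e_\Lambda(1_D\Delta y)\le e_{\Lambda'}(1_D\Delta y+h)+\eps
\]
for all $y\in\sY_A$ and all measurable $h$ with $0\le h\le\Theta1_{D\cap\{|\nabla y|\le\eta\}}$.
\end{lem}

\begin{proof}
Otherwise take counterexamples $(y_n,h_n)$ with $\eta=1/n$ and $\Lambda'=n$. Along a subsequence, $y_n\to y$ as above, $1_D\Delta y_n\to\sigma$ weakly, and $h_n\to h$ weakly-$*$ in $L^\infty$. Passing to the limit with any fixed $\Lambda'$, and then letting $\Lambda'\to\infty$, we obtain
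\[
\|\sigma^-\|\ge e_\Lambda(\sigma)\ge\|(\sigma+h)^-\|+\eps.
\]
Since $\nabla y_n\to\nabla y$ a.e., the function $h$ vanishes a.e.\ outside $D\cap\{\nabla y=0\}$. We also have $\sigma=\Delta y$ in $\inte D$ and $|\partial D|=0$. By the fact quoted above, $\sigma$ and $h\,dx$ are mutually singular. Hence $(\sigma+h)^-=\sigma^-$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\noindent\textit{Step 1 (the construction).} Choose $u_2\in C_c^\infty(B_2)$ equal to $17x_1+|x|^2/(2d)$ on $\bar B_1$, and let $D_2=\bar B_{1/2}$. Put $\Lambda'_1=\eps_1=1$. Let $k\ge2$, and suppose that the earlier stages are complete and that $(u_k,D_k)$ is a configuration with $|\nabla u_k|\ge4^k$ on $D_k$. Stage $k$ consists of the following choices, made in order.

\begin{enumerate}[(i)]
\item Define $t$ by $t^d=1-2^{-k-1}$. Fix a smooth radial function $\psi$ which vanishes outside $B_1$, has negative radial derivative for $0<|x|<1$, and satisfies $\Delta\psi=-1$ on $\bar B_t$. With $\phi_j,\chi_j$ from the earlier stages, set
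\[
\Theta_k=\max_{D_k}\Delta u_k\cdot\max(\Delta\psi)^+,\qquad L_k=\|\Delta u_2\|_\infty+\sum_{2\le j<k}\|\phi_j\|_\infty\Lip\chi_j.
\]
\item Apply Lemma \ref{lem:stab1} with $(A,L,\gamma)=(k,L_k,1/k)$ to get $\Lambda_k$ and $\eps_k$. We may assume that $\Lambda_k\ge\Lambda'_{k-1}$ and $\eps_k\le\eps_{k-1}/2$. Then apply Lemma \ref{lem:stab2} with $(D,A,\Theta,\Lambda,\eps)=(D_k,k,\Theta_k,\Lambda_k,\eps_k/2)$ to get $\eta_k$ and $\Lambda'_k$.
\item Choose finitely many disjoint balls $\bar B_r(c)\subset\inte D_k$ carrying at least the fraction $1-2^{-k-1}$ of the mass. On each of them put $\psi_k=\theta r^2\psi((x-c)/r)$, where $\theta=\Delta u_k(c)$, and put $\psi_k=0$ elsewhere. Take the radii so small that $|\psi_k|\le1/k$ and $|\nabla\psi_k|\le\eta_k/2$.

Let $D'_k$ be the union of the balls $\bar B_{tr}(c)$, and let $\phi_k=(\Delta\psi_k)^+$. Then $\phi_k$ is Lipschitz, is at most $\Theta_k$, and is supported in $D_k\setminus D'_k$. The function $\tilde u_k=u_k+\psi_k$ satisfies $\Delta\tilde u_k=0$ on $D'_k$.

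On the compact set $\{\phi_k\ge1/k\}$ the gradient of $\psi_k$ does not vanish. So there is a Lipschitz function $\chi_k:[0,\infty)\to[0,1]$, vanishing at $0$ and on $[\eta_k,\infty)$, such that
\begin{equation}\label{chi}
\phi_k\,\chi_k(|\nabla\psi_k|)\ge\phi_k-1/k.
\end{equation}
\item Apply Lemma \ref{lem:walk} to $(u_k,D'_k)$ with $R=2^k$, $\hat R=4^{k+1}$ and $\eps=2^{-k}$. Call the result $(u_{k+1},D_{k+1})$.
\end{enumerate}

The functions $u_k$ and $\tilde u_k$ converge uniformly to a function $u$, which equals $u_k$ outside $D'_k$. By Lemma \ref{lem:compact}, $u\in H^1$. The compact set $K=\bigcap_kD_k$ has measure zero, $u$ is smooth outside $K$, and
\begin{equation}\label{large}
|\nabla u|\ge2^k-2\ \text{ on }D_k\setminus K,\qquad|\nabla u|\ge2\ \text{ on }B_1\setminus K.
\end{equation}
Since $\Delta u_k\ge0$ on $B_1$ for all $k$, we can write
\[
\sL u=\Delta u=q\,dx+\mu.
\]
Here $q$ is integrable, nonnegative on $B_1$, and equal to $\Delta u_2$ outside $D_2$. The measure $\mu\ge0$ is carried by $K$.

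Stage $k$ keeps at least the fraction $(1-2^{-k})(1-2^{1-k})$ of the mass, and $\int_{D_k}\Delta u_j=\int_{D_k}\Delta u_k$ for $j\ge k$. Since the sets $D_k$ are closed, it follows that
\begin{equation}\label{defect}
\mu(K)\ge\inf_k\int_{D_k}\Delta u_k>0.
\end{equation}

\smallskip
\noindent\textit{Step 2 (the driver for (a)).} Let $\chi(s)=\min\{1,(2-s)^+\}$. Put $H(x,z)=0$ for $x\in K$, and otherwise
\[
H(x,z)=q(x)\,\chi\big(|z-\nabla u(x)|\big)+\sum_{k\ge2}\phi_k(x)\,\chi_k\big(|z-\nabla u(x)|\big).
\]
This function is bounded below, and it is nonnegative for $x\in B_1$. By \eqref{large}, it vanishes on $D_k\times B_R$ once $2^k\ge R+4$. Outside $D_{k+1}$, only finitely many terms are nonzero and $u=u_{k+1}$. Since $D_{k+1}\subset\inte D_k$, the function $H$ is bounded and Lipschitz on $\R^d\times B_R$.

Suppose that $(w,\lambda)$ is a weak solution of \eqref{Heq}. We derive a contradiction in the next two steps.

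\smallskip
\noindent\textit{Step 3 ($\lambda\le0$).} On $D'_k$ we have $\Delta\tilde u_k=0\le H$. Outside $D'_k$ we have $u=u_k$ and $|\nabla\psi_k|\le1$, so \eqref{chi} gives
\[
H(x,\nabla\tilde u_k)\ge q+\phi_k-1/k\ge\Delta\tilde u_k-1/k.
\]
Thus $\sL\tilde u_k\le H(x,\nabla\tilde u_k)+1/k$ in $\R^d$. The gradient of $\tilde u_k$ is bounded. So \eqref{onelip} and Lemma \ref{lem:liouville}, applied to $w-\tilde u_k$, give $2\lambda\le1/k$. Hence $\lambda\le0$.

\smallskip
\noindent\textit{Step 4 (the contradiction).} Let $y=u-w$ and $h_k=\phi_k\chi_k(|\nabla y|)$. Then
\begin{equation}\label{yeq}
\sL y=\mu+q\big(1-\chi(|\nabla y|)\big)-2\lambda-\sum_kh_k.
\end{equation}
Since $H(\cdot,\nabla w)\in L^1(B_1)$, we have $\sum_k\int h_k<\infty$. Outside $B_1$ the right side of \eqref{yeq} is bounded. So $y\in\sY_k$ for all $k$ beyond some $k_0$.

Put $\sigma_k=1_{D_k}\Delta y$. On $B_1$ the first three terms on the right of \eqref{yeq} are nonnegative, and $h_k$ is supported in $D_k\setminus D_{k+1}$. Therefore
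\[
\sigma_k+h_k\ge\sigma_{k+1},\qquad\|\sigma_k^-\|\le\sum_{j\ge k}\int h_j\longrightarrow0.
\]
For $k\ge k_0$, Lemma \ref{lem:stab2} and the choices in (ii) give
\[
e_{\Lambda_k}(\sigma_k)\le e_{\Lambda'_k}(\sigma_k+h_k)+\eps_k/2\le e_{\Lambda_{k+1}}(\sigma_{k+1})+\eps_k/2.
\]
We iterate this inequality and use $e_{\Lambda_j}(\sigma_j)\le\|\sigma_j^-\|\to0$. The result is
\[
e_{\Lambda_k}(\sigma_k)\le\sum_{j\ge k}\eps_j/2\le\eps_k.
\]
Outside $D_k$, the right side of \eqref{yeq} is at least $-L_k|\nabla y|$, because $0\le1-\chi(s)\le s$ and $\chi_j(0)=0$. Hence $\sL y+L_k|\nabla y|\ge\sigma_k$ in $\R^d$. Lemma \ref{lem:stab1} now gives $\int_{B_1}|\nabla y|\le1/k$ for all $k\ge k_0$.

So $y$ is constant on $B_1$, and $\Delta u=\Delta w$ is absolutely continuous there. This contradicts \eqref{defect} and proves (a).

\smallskip
\noindent\textit{Step 5 (proof of (b)).} We keep $u$. Now put $H(x,z)=0$ for $x\in K$, and otherwise
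\begin{equation}\label{convexH}
H(x,z)=q^+\big(|z|-|\nabla u|+1\big)^+-q^-+\sum_{k\ge2}\phi_k\big(|z|-|\nabla u|\big)^+.
\end{equation}
This function is convex in $z$ and bounded below. As in Step 2, it satisfies Assumption \ref{ass:basic}(2). Since $H(x,\nabla u)=q$, the pair $(u,0)$ is a weak subsolution. Thus $\lambda^*\ge0$, and it suffices to exclude a weak solution $(w,\lambda)$ with $\lambda\ge0$.

Let $\tau=2^{-k}$ and $U_k=(1+\tau)\tilde u_k$. We claim that $\Delta U_k\le H(x,\nabla U_k)$ on $B_1$.
\begin{itemize}
\item On $D'_k$, we have $\Delta U_k=0\le H$.
\item On $B_1\setminus D_k$, we have $U_k=(1+\tau)u$ and $H(x,\nabla U_k)\ge q(1+\tau|\nabla u|)\ge(1+\tau)q$.
\item On $D_k\setminus D'_k$, we have $|\nabla u|\ge4^k$ and $|\nabla\psi_k|\le\frac12$. So $|\nabla U_k|-|\nabla u|\ge2^k-1\ge1+\tau$, and $H(x,\nabla U_k)\ge(1+\tau)(q+\phi_k)\ge\Delta U_k$.
\end{itemize}
By \eqref{onelip} and the weak maximum principle, $\sup_{B_1}(w-U_k)=\sup_{B_1\setminus B_{3/4}}(w-U_k)$. Letting $k\to\infty$ gives the same identity for $w-u$.

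Outside each $D_j$, the function $H$ is Lipschitz in $z$ uniformly in $x$. So $\sL(w-u)+C_j|\nabla(w-u)|\ge0$ there. By Lemma \ref{lem:liouville} and the identity just proved, the supremum of $w-u$ over $\R^d$ equals its supremum over an annulus $B_R\setminus B_{3/4}$. Each set $\R^d\setminus D_j$ is connected, so the strong maximum principle shows that $w-u$ is constant a.e. Again this contradicts \eqref{defect}. \qed

\subsection{Two further examples}

\begin{example}[$v$ may have to be unbounded]\label{ex:unbounded}
Let $d=2$ and $\alpha=9/10$. Let $u$ be supported in $B_2$, smooth outside the origin, and equal to $r^\alpha(\frac12+\cos\vartheta)$ in polar coordinates on $B_1$. On $B_1$,
\[
q:=\Delta u=r^{\alpha-2}\big(\tfrac12\alpha^2-(1-\alpha^2)\cos\vartheta\big)>0,\qquad|\nabla u|\ge cr^{\alpha-1}.
\]
Define $H$ by \eqref{convexH} without the sum, and put $H(0,z)=0$. The resulting driver is concave and satisfies Assumption \ref{ass:basic}(2), and $(u,0)$ is a weak solution.

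Suppose that there is a Markovian solution $(w,\nabla w,\lambda)$ with bounded gradient. Then $\lambda=\lambda^*\ge0$ by Theorem \ref{thm:max}(b). So, away from the origin, $w-u$ is a subsolution of a linear equation with locally bounded drift. By Lemma \ref{lem:liouville} it attains its maximum. It does not do so at the origin, because $u=-r^\alpha/2$ along the negative axis and $w$ is Lipschitz. The strong maximum principle makes $w-u$ constant, which is absurd.
\end{example}

\begin{example}[the one-sided bound must be linear]\label{ex:power}
Let $d=1$, $b(x)=-x$, $p>1$ and $\gamma=2/(p-1)$. Let $w$ be smooth outside $0$, equal to $|x|^{-\gamma}$ for $|x|\le1$, and zero for $|x|\ge2$. Let $a\in C_c^\infty(\R)$ equal $x^3+\gamma x/2$ on $[-1,1]$. The function $h=xw-\frac12\partial_xw-a|w|^p$ vanishes near $0$, so $f=a(x)|z|^p+h(x)$ satisfies Assumption \ref{ass:basic}(2).

Suppose that $v$ is a bounded solution of $\frac12\partial_xv-xv+f(x,v)=\lambda$. The function $w$ solves this equation outside $0$ with $\lambda=0$, and $v<w$ near $0$. If $\lambda\le0$, comparison gives $v<w$ on $(0,\infty)$. For $x>2$ we then have $v<0$ and $\partial_xv\le2xv$, so $v$ is unbounded. If $\lambda\ge0$, the same happens on $(-\infty,0)$. Thus no Markovian solution has bounded $v$, and Theorem \ref{thm:main} fails if $|z|$ is replaced by $|z|^p$ in the one-sided bound.
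\end{example}

\appendix
\section{Weak solutions and Markovian solutions}

\begin{lem}\label{lem:compact}
Let $\beta$ be a locally bounded vector field. Suppose that the functions $y_n\in H^1_{\loc}$ are locally uniformly bounded, and that $\Delta y_n+\beta\cdot\nabla y_n$ are locally uniformly bounded measures. Then $(y_n)$ is bounded in $H^1_{\loc}$ and has a subsequence converging in $W^{1,1}_{\loc}$.
\end{lem}

\begin{proof}
Let $\zeta$ be a cutoff function. Test with $\zeta^2$ times a mollification of $y_n$, and remove the mollification. This gives $\int\zeta^2|\nabla y_n|^2\le C+C\int\zeta|\nabla y_n|$, which proves the first claim. It follows that $\Delta(\zeta y_n)$ are bounded measures with a common compact support. Now $\nabla(\zeta y_n)$ is the convolution of $\Delta(\zeta y_n)$ with a locally integrable kernel, so it is precompact in $L^1_{\loc}$.
\end{proof}

\begin{prop}\label{prop:weak}
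Let $u$ and $v$ be Borel, with $u$ of polynomial growth. Suppose that $F=\lambda-b\cdot v-f(\cdot,v)$ satisfies $F\ge-C_R(1+|v|)$ on each ball $B_R$. If $(u,v,\lambda)$ is a Markovian solution, then $(u,\lambda)$ is a weak solution of \eqref{pde} and $v=\nabla u$ a.e. The converse holds after changing $u$ on a null set.
\end{prop}

\begin{proof}
The process $X^x$ does not explode and $b$ is locally bounded. So on $[0,T]$ the law of $X^x$ is equivalent to that of $W^x=x+W$, and \eqref{markov} is equivalent to
\begin{equation}\label{ito}
u(W^x_T)-u(W^x_t)=\int_t^Tv(W^x_s)\cdot dW_s+\int_t^TF(W^x_s)\,ds.
\end{equation}
Let $P_t$ be the Brownian semigroup.

Assume \eqref{ito}. The continuous version $Y$ of $u(W^x)$ is bounded up to the exit time $\tau$ from $B_{2R}$. On that ball, $F+\frac12|v|^2\ge|F|+\frac14|v|^2-C$. It\^o's formula for $e^Y$ therefore gives
\begin{equation}\label{green}
\E\int_0^\tau\big(|F|+|v|^2\big)(W^x_s)\,ds<\infty.
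\end{equation}
The Green function of $B_{2R}$ with pole $0$ is bounded below on $B_R$. Hence $F,|v|^2\in L^1_{\loc}$.

For a cutoff function $\zeta$, the product rule shows that \eqref{ito} also holds for
\[
\tilde u=\zeta u,\qquad\tilde v=\zeta v+u\nabla\zeta\in L^2,\qquad\tilde F=\zeta F+\nabla\zeta\cdot v+\tfrac12u\Delta\zeta\in L^1.
\]
Take expectations, first directly and then after multiplying by the Brownian motion. For a.e.\ $x$, this gives
\[
P_T\tilde u-\tilde u=\int_0^TP_s\tilde F\,ds,\qquad T\nabla P_T\tilde u=\int_0^TP_s\tilde v\,ds+\int_0^T\E\big[\tilde F(W^x_s)W_s\big]\,ds.
\]
The last term has $L^1$ norm $O(T^{3/2})$. Dividing by $T$ and letting $T\to0$, we obtain $\frac12\Delta\tilde u=\tilde F$ and $\nabla\tilde u=\tilde v$ in distributions. So $(u,\lambda)$ is a weak solution and $v=\nabla u$.

Conversely, let $(u,\lambda)$ be a weak solution with $v=\nabla u$. Apply It\^o's formula to mollifications of $\zeta u$. The density of $W^x_s$ is bounded for $s\ge t>0$, so we may pass to the limit and obtain \eqref{ito} for $t>0$.

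Next, \eqref{exp} holds locally in distributions. Mollify it, integrate against the Green function, and use Fatou's lemma. This gives \eqref{green} for every $x\in B_{2R}$. So the right side of \eqref{ito} converges a.s.\ as $t\downarrow0$, and $u(W^x_t)$ converges a.s.\ along the rationals. By Blumenthal's law the limit is a constant $u^*(x)$. If $\zeta=1$ near $x$, this constant is the limit of $P_t(\zeta u)(x)$ along the same times. Hence $u^*$ is Borel, satisfies the same continuous growth bounds as $u$, and equals $u$ a.e. With $u^*$ in place of $u$, \eqref{ito} holds for all $0\le t\le T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} N.~E. Alaa and M.~Pierre, \emph{Weak solutions of some quasilinear elliptic equations with data measures}, SIAM J. Math. Anal. \textbf{24} (1993).

\bibitem{APR} L.~Ambrosio, A.~C. Ponce and R.~Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. \textbf{36} (2020); arXiv:1810.03924.

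\bibitem{CLN} E.~Chasseigne, O.~Ley and T.~T. Nguyen, \emph{A priori Lipschitz estimates for solutions of local and nonlocal Hamilton--Jacobi equations with Ornstein--Uhlenbeck operator}, arXiv:1705.00921.

\bibitem{Conforti} G.~Conforti, \emph{Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton Jacobi Bellman equations}, arXiv:2206.04009.

\bibitem{DHT} A.~Debussche, Y.~Hu and G.~Tessitore, \emph{Ergodic BSDEs under weak dissipative assumptions}, Stochastic Process. Appl. \textbf{121} (2011).

\bibitem{DHB} F.~Delbaen, Y.~Hu and X.~Bao, \emph{Backward SDEs with superquadratic growth}, Probab. Theory Related Fields \textbf{150} (2011).

\bibitem{DHK} S.~Drapeau, G.~Heyne and M.~Kupper, \emph{Minimal supersolutions of convex BSDEs}, Ann. Probab. \textbf{41} (2013).

\bibitem{FHT} M.~Fuhrman, Y.~Hu and G.~Tessitore, \emph{Ergodic BSDEs and optimal ergodic control in Banach spaces}, SIAM J. Control Optim. \textbf{48} (2009).

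\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HS} Z.~Hashin and S.~Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962).

\bibitem{HL} Y.~Hu and F.~Lemonnier, \emph{Ergodic BSDE with an unbounded and multiplicative underlying diffusion and application to large time behavior of viscosity solution of HJB equation}, arXiv:1801.01284.

\bibitem{Ichihara} N.~Ichihara, \emph{Large time asymptotic problems for optimal stochastic control with superlinear cost}, Stochastic Process. Appl. \textbf{122} (2012).

\bibitem{JL} J.~Jackson and G.~Liang, \emph{A new monotonicity condition for ergodic BSDEs and ergodic control with super-quadratic Hamiltonians}, arXiv:2111.10597.

\bibitem{JW} P.~W. Jones and T.~H. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. \textbf{161} (1988).

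\bibitem{LN} O.~Ley and V.~D. Nguyen, \emph{Lipschitz regularity results for nonlinear strictly elliptic equations and applications}, arXiv:1607.03623.

\bibitem{LZ} G.~Liang and T.~Zariphopoulou, \emph{Representation of homothetic forward performance processes in stochastic factor models via ergodic and infinite horizon BSDE}, SIAM J. Financial Math. \textbf{8} (2017).

\bibitem{Wolff} T.~H. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in: Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995.

\end{thebibliography}

\end{document}
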